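\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\Mbar}{\overline M}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}

\title{Quasi-modular forms from lines and conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greer proved quasi-modularity and a holomorphic anomaly equation for the genus 0 Gromov-Witten series of a Weierstrass fibration over a ruled surface, in the class of the ruling. We give a short proof that needs no Hodge theory and no modularity theorem. The series comes from a divisor class on the space of conics in $\P^4$, and this class is determined by its restriction to pairs of lines. Associativity of the quantum product gives differential equations for the invariants of lines, which Ramanujan's identities solve.
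\end{abstract}

\maketitle

\section{Introduction}\noindent
Let $X$ be a smooth complex projective threefold. To a curve class $\alpha$ with $K_X\cdot\alpha=0$, Gromov-Witten (GW) theory attaches a virtual number of rational curves,
$$N^X_{0,\alpha}=\deg\left[\Mbar_{0,0}(X,\alpha)\right]^{\vir}.$$
When $X$ is elliptically fibered, mirror symmetry predicts \cite{as,kmw} that the generating series over all lifts of a fixed base class can be written in terms of the Eisenstein series $E_2,E_4,E_6$, normalized to have constant term 1, and
$$\Delta(q)=q\prod_{m\geq1}(1-q^m)^{24}.$$
Greer \cite{greer} confirmed this for the ruling class of a ruled surface. Our purpose is to give a simpler proof of his theorem.

\begin{defn}
A Weierstrass model over a smooth variety $B$, with fundamental line bundle $L$, is a family $\pi:X\to B$ of plane cubics with affine equation
\begin{equation}\label{weier}
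y^2=x^3+a_4x+a_6,\qquad x\in L^2,\quad y\in L^3,\quad a_i\in H^0(B,L^i).
\end{equation}
We call it smooth if the total space $X$ is smooth.
\end{defn}\noindent
The points at infinity form the zero section $Z$. The map $\pi$ is smooth along $Z$, the normal bundle of $Z$ is $L^{-1}$, and $\omega_{X/B}\simeq\pi^*L$.

\begin{defn}
A ruled surface is a smooth projective surface $B$ with a morphism $p:B\to M$ onto a smooth curve, whose general fiber is $\P^1$.
\end{defn}\noindent
Such a surface arises from a $\P^1$-bundle $\P E\to M$ by some number $b$ of successive blow ups. As in \cite{greer}, $b$ is called the number of broken fibers, so a fiber with $r+1$ components counts $r$ times. Let $\ell$ and $f$ be the fiber classes of $p$ and $\pi$. The relative potential of \cite{greer} runs over all classes lying above $\ell$. Accordingly, for $L\cdot\ell=2$ we put
$$N^X_{0,\ell+nf}=\sum_{\pi_*\alpha=\ell,\ \alpha\cdot Z=n-2}N^X_{0,\alpha}.$$
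The sum has a single term when $f$ generates $\ker\pi_*$.

\begin{thm}\label{main}\cite{greer}
Let $p:B\to M$ be a ruled surface with $b$ broken fibers, and $L_M$ any line bundle on $M$. For every smooth Weierstrass model $X\to B$ with fundamental line bundle $L=\omega_B^{-1}\otimes p^*L_M$, we have
$$F^X_{0,\ell}(q):=\sum_{n\geq0}N^X_{0,\ell+nf}\,q^n=\varphi(q)\cdot\frac{q}{\Delta(q)},$$
where
$$\varphi=-\bigl(\deg L_M+2-2g(M)\bigr)E_4E_6-\frac{b}{12}\,E_4\,(E_2E_4-E_6).$$
In particular, $\varphi$ lies in $\Q[E_2,E_4,E_6]_{10}$, and
$$\frac{\partial\varphi}{\partial E_2}=-\frac b{12}E_4^2=-\frac b{12}E_8.$$
\end{thm}\noindent
The original proof, in which the closed formula is implicit, follows Maulik and Pandharipande \cite{mp} in viewing $X\to M$ as a family of K3 surfaces. It combines the modularity theorem of Borcherds and Kudla-Millson with limiting mixed Hodge structures and a toroidal compactification. It then passes to GW invariants through the degeneration and conifold transition formulas and the K3 calculation of Bryan and Leung \cite{bl}. The modularity step has since been generalized by Engel, Greer and Tayou \cite{egt} and by Garc\'ia \cite{garcia}.\\\\
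None of these results is used here. From GW theory we need only the formal properties of the virtual class recalled in Section \ref{sketch}. The enumerative input consists of the 240 lines on a del Pezzo surface of degree one, the 12 nodal fibers of a rational elliptic surface, and one application of B\'ezout's theorem.

\section{Sketch of the argument}\label{sketch}\noindent
The coefficients in (\ref{weier}) vary in a vector bundle over $M$, and passing to a vector bundle does not change divisor classes. Hence $F^X_{0,\ell}$ depends only on the pair $(B,L)$, which we may deform to a family of conics. This reduces the problem to finding one divisor class on the space of conics in $\P^4$ (Section \ref{reduction}). That class can be read off from pairs of lines (Section \ref{conics}), and the invariants of lines are computed in the quantum cohomology of a single fivefold (Section \ref{lines}).\\\\
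Several of these ideas have precedents. Pushing virtual classes forward to the space of maps to the base is the viewpoint of Oberdieck and Pixton \cite{op}, who also apply associativity to the rational elliptic surface. Breaking an elliptic K3 surface into two rational ones is a familiar device; see \cite{mpt,greer}. From \cite{greer} we also borrow the ideas of moving the blow up centers and of pulling a fibration back to a universal curve. Shen and Zhou \cite{sz} showed that associativity amounts to Ramanujan-type identities for elliptic orbifold lines. Our equation (\ref{wdvv}) is modeled on the compatibility of shift operators with the quantum connection, as in \cite{iritani}.\\\\
Varieties are quasi-projective over $\C$. Chow groups and cohomology have rational coefficients, and a prime on a series means $q\frac d{dq}$. For a smooth variety $Y$, the virtual class on the stack of genus 0 stable maps $\mu:\Sigma\to Y$ is defined by the obstruction theory $R\Gamma(\Sigma,\mu^*T_Y)$, relative to the stack of prestable curves.

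\begin{thm}\label{axioms}
Virtual classes have the following properties.
\begin{enumerate}
\item[(i)] \cite{behrend} They are preserved by flat pullback along the map forgetting a marking.
\item[(ii)] \cite{behrend} The refined intersection of $[\Mbar_{0,m}(Y,\beta)]^{\vir}$ with the boundary branch
$$\Mbar_{0,m_1+1}(Y,\beta_1)\times_Y\Mbar_{0,m_2+1}(Y,\beta_2),$$
on which a chosen node persists, is the Gysin pullback along the diagonal of $Y$ of the product of the two virtual classes.
\item[(iii)] \cite[Prop.~7.5]{bf}, \cite{kkp} Let $\gamma:T'\to T$ be a morphism of smooth varieties, and $\M'=\M\times_TT'$. Suppose that the obstruction theories of $\M$ and $\M'$ form an exact triangle with the pullback of the cotangent complex of $\gamma$, compatibly with their maps to cotangent complexes. Then $[\M']^{\vir}=\gamma^![\M]^{\vir}$.
\end{enumerate}
\end{thm}\noindent
We also use the standard consequences of (i) and (ii) for projective $Y$: the divisor equation and the associativity of the small quantum product.

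\section{Reductions}\label{reduction}\noindent
We begin by checking that genus 0 virtual classes commute with base change, even when the family has singular fibers.

\begin{lemma}\label{basechange}
Let $\X\to T$ be flat and projective, and let $\gamma:T'\to T$ be a morphism. Assume that $T$, $T'$, $\X$ and $\X'=\X\times_TT'$ are smooth. Let $\M$ be an open and closed substack of $\Mbar_{0,0}(\X)$, of finite type, consisting of maps into fibers. Then the corresponding substack of $\Mbar_{0,0}(\X')$ is $\M'=\M\times_TT'$, and $[\M']^{\vir}=\gamma^![\M]^{\vir}$.
\end{lemma}
\begin{proof}
By the rigidity lemma, the map from the universal curve to $T$ factors through $\M$. This gives the description of $\M'$. Since $\X'$ is smooth, and has the expected dimension by flatness, it carries an exact sequence of vector bundles
$$0\to T_{\X'}\to T_\X\oplus T_{T'}\to T_T\to0.$$
Pull back to the universal curve and push forward to $\M'$. The bundles $T_{T'}$ and $T_T$ come from $\M'$, and they are unchanged because $R\Gamma(\Sigma,\O_\Sigma)=\C$ in genus 0. We obtain the triangle required by Theorem \ref{axioms}(iii). It is compatible with the cotangent complexes by their functoriality.
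\end{proof}

\begin{defn}
Let $p:C\to T$ be a flat projective family of curves, with $C$ and $T$ smooth. Let $L$ be a line bundle on $C$ which is globally generated of degree 2 on each fiber. We call $(C,L)$ admissible in either of the following cases.
\begin{enumerate}
\item[(a)] $L$ embeds every fiber as a reduced plane conic. We then speak of a conic family.
\item[(b)] $T=M\times S$, and $C\to S$ is a smooth family of surfaces ruled over $M$ by $p$.
\end{enumerate}
\end{defn}\noindent
Every fiber $F$ of an admissible family has $H^1(\O_F)=0$. By global generation, $H^1(L^k|_F)=0$ for all $k\geq0$. Thus $p_*L^k$ is a vector bundle whose formation commutes with base change.\\\\
Let $\X\to C$ be a smooth Weierstrass model with fundamental line bundle $L$. Write $\M_n$ for the stack of genus 0 stable maps to $\X$ which have degree $n-2$ on $Z$, and whose image cycle in $C$ is a fiber of $p$. The last condition is open and closed. In case (a) it can be tested against local sections of $p$, one through each component of a fiber. In case (b) it says that the homology class in the surface is $\ell$.\\\\
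The stack $\M_n$ is empty for $n<0$, because $Z+\pi^*L$ is nef on the fibers of $\X\to T$. The projection $\rho:\M_n\to T$ is proper. Since $\omega_\X=\pi^*(\omega_C\otimes L)$ has degree 0 on our curves, the virtual dimension is $\dim\X-3=\dim T-1$. We set
$$\Omega(\X)=\sum_{n\geq0}q^{n-1}\rho_*[\M_n]^{\vir}\in\CH^1(T)((q)).$$

\begin{prop}\label{omega}
To every admissible family one can attach a class $\Omega(C,L)$ in $\CH^1(T)((q))$, compatibly with base change between admissible families, so that $\Omega(\X)=\Omega(C,L)$ for every smooth Weierstrass model $\X\to C$ with fundamental line bundle $L$.
\end{prop}
\begin{proof}
Let $\widetilde T\to T$ be the total space of $p_*L^4\oplus p_*L^6$, and let $\widetilde\X\to C\times_T\widetilde T$ be the tautological Weierstrass model. It is smooth along its zero section. It is smooth elsewhere because $L^6$ is globally generated on fibers, so that (\ref{weier}) has nonzero derivative in the direction of $a_6$. Define
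$$\Omega(C,L)=\Omega(\widetilde\X)\in\CH^1(\widetilde T)((q))=\CH^1(T)((q)).$$
Gysin maps commute with proper pushforward. Hence the first claim follows from Lemma \ref{basechange} applied to $\widetilde T\times_TT'\to\widetilde T$. The second follows from the same lemma applied to the section $T\to\widetilde T$ given by the coefficients of $\X$.
\end{proof}\noindent
The class $\Omega(C,L)$ is defined whether or not $C$ carries a smooth Weierstrass model. We can therefore deform $B$ without deforming $X$, and $L_M$ need not be positive.

\begin{prop}\label{move}
In the situation of Theorem \ref{main}, there is a blow up $B_0$ of $\P E$ at $b$ points in distinct fibers such that
$$q^{-1}F^X_{0,\ell}(q)=\deg\Omega(B_0,L_0),\qquad L_0=\omega_{B_0}^{-1}\otimes p^*L_M.$$
\end{prop}
\begin{proof}
We first show that $(B,L)$ is admissible. A component $\Gamma$ of a fiber $F$ is smooth and rational, so $L\cdot\Gamma=2+\Gamma^2$. Suppose that this is negative. Then $a_4$ and $a_6$ vanish on $\Gamma$. Smoothness of $X$ at the points $x=y=0$ above $\Gamma$ forces $da_6$ to be a nowhere vanishing section of $L^6|_\Gamma\otimes N_{\Gamma/B}^\vee$. This is impossible, as that bundle has degree $12+5\Gamma^2\neq0$.\\\\
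So $L$ has nonnegative degree on each component of $F$. Since $H^1(\O_F)=0$, the exponential sequence shows that a line bundle on $F$ is determined by these degrees. Thus $L|_F$ is the bundle of the divisor cut out by $L\cdot\Gamma$ small discs transverse to each $\Gamma$. The discs can be chosen to miss any given point, so $L|_F$ is globally generated. Proposition \ref{omega} now gives $q^{-1}F^X_{0,\ell}=\deg\Omega(B,L)$.\\\\
All $b$-fold iterated blow ups of $\P E$ occur in one smooth family $\mathcal B\to S$ with $S$ smooth and irreducible. To build it, start from $\P E\to\mathrm{pt}$, and $b$ times replace $\mathcal B\to S$ by $\mathrm{Bl}_{\mathrm{diag}}(\mathcal B\times_S\mathcal B)\to\mathcal B$. The map $\mathcal B\to M\times S$ has one-dimensional fibers, so it is flat. Because $H^1(L|_F)=0$ and $M$ is proper, the bundle $\omega_{\mathcal B/S}^{-1}\otimes L_M$ remains globally generated on fibers over a Zariski neighborhood of $[B]\in S$. Shrinking $S$ to this neighborhood, we get an admissible family. The degree of its class $\Omega$ on $M\times\{s\}$ is independent of $s$, and we take $B_0$ to be a general member.
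\end{proof}

\section{Quantum Cohomology}\label{lines}\noindent
Let $\pi:Y\to\P^4$ be a general Weierstrass model with fundamental line bundle $\O(1)$. It is a smooth fivefold with $c_1(Y)=4h$, where $h$ is the hyperplane class. Put $\theta=[Z]+h/2$. From $[Z]^2=-h[Z]$ we get
$$\theta^2=h^2/4,\qquad\pi_*\theta=1,\qquad\pi_*\theta^2=0.$$
In particular the classes $h^i$ and $h^i\theta$, for $0\leq i\leq4$, are linearly independent.\\\\
Equation (\ref{weier}) also defines a smooth sextic hypersurface in $\P(1,1,1,1,1,2,3)$, and $Y$ is its blow up at one point, with exceptional divisor $Z$. By the Lefschetz hyperplane theorem, the sextic has the rational cohomology of $\P^6$ in degrees below 5. Hence
\begin{equation}\label{coh}
H^1(Y)=H^3(Y)=0,\qquad H^2(Y)=\langle h,\theta\rangle,\qquad H^4(Y)=\langle h^2,h\theta\rangle.
\end{equation}
An effective class $\beta$ with $h\cdot\beta=1$ has $\theta\cdot\beta=n-\frac12$, where $n=Z\cdot\beta+1\geq0$. The virtual dimension of $\Mbar_{0,2}(Y,\beta)$ is 8, so the series
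$$G=\sum_{h\cdot\beta=1}q^{\theta\cdot\beta}\,(\ev_1,\ev_2)_*[\Mbar_{0,2}(Y,\beta)]^{\vir}$$
has coefficients in $H^4(Y\times Y)$. By symmetry and (\ref{coh}), it takes the form
\begin{equation}\label{G}
G=A\,\theta_1\theta_2+U(\theta_1h_2+\theta_2h_1)+V(\theta_1h_1+\theta_2h_2)+I\,h_1h_2+J(h_1^2+h_2^2),
\end{equation}
with $A,U,V,I,J\in q^{-1/2}\Q[[q]]$. We set $W=U+V$, and write $A_n,V_n,W_n$ for the coefficients of $q^{n-1/2}$.

\begin{lemma}\label{ode}
There is a series $u\in\Q[[q]]$ with constant term $\frac14$ such that
\begin{equation}\label{system}
A'=W-2V,\qquad W'=uA,\qquad V''=uV,\qquad u'A=4uV.
\end{equation}
\end{lemma}
\begin{proof}
Form the small quantum product of $Y$ with weights $Q^{h\cdot\beta}q^{\theta\cdot\beta}$, and let $G$ act on $H^*(Y)$ as a correspondence. By the divisor equation, quantum multiplication by $h$ and by $\theta$ are operators of the form
$$h+QG+O(Q^2),\qquad\Theta+QG'+O(Q^2).$$
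Here $\Theta$ is self-adjoint, satisfies $\Theta(1)=\theta$, and is the cup product with $\theta$ at $q=0$. The two operators commute. At order $Q^0$, this says that $\Theta$ commutes with $h$. At order $Q^1$, it says that
\begin{equation}\label{wdvv}
(h_1-h_2)\,G'=(\Theta\otimes1-1\otimes\Theta)\,G.
\end{equation}
Since $c_1(Y)$ vanishes on the classes contributing to $\Theta$, we have $\Theta(\theta)=uh^2+vh\theta$ for some $u,v\in\Q[[q]]$, with $u(0)=\frac14$. Moreover,
$$v=\int_Y\Theta(\theta)\,h^3=\int_Y\theta\,\Theta(h^3)=\int_Y\theta^2h^3=0.$$
Thus $\Theta(h^i)=h^i\theta$ and $\Theta(h^i\theta)=uh^{i+2}$. The coefficients of $\theta_1\theta_2$, $\theta_1$ and $1$ in (\ref{wdvv}) are therefore
\begin{align*}
(h_1-h_2)A'&=(h_1-h_2)(U-V),\\
(h_1-h_2)(V'h_1+U'h_2)&=I\,h_1h_2+J(h_1^2+h_2^2)-uA\,h_2^2,\\
(h_1-h_2)\bigl(I'h_1h_2+J'(h_1^2+h_2^2)\bigr)&=uU\,h_1h_2(h_1-h_2)+uV(h_1^3-h_2^3).
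\end{align*}
The first line gives $A'=W-2V$. The second gives $J=V'$, $I=W'-2V'$ and $W'=uA$. The third gives $J'=uV$ and $I'=uW$. So $V''=uV$, and
$$uW=W''-2V''=u'A+u(W-2V)-2uV,$$
which is the last equation of (\ref{system}).
\end{proof}

\begin{lemma}\label{initial}
We have $A_0=1$, $A_1=252$ and $V_1=60$.
\end{lemma}
\begin{proof}
By (\ref{G}), $A=\int G\,h_1^4h_2^4$. This counts curves lying over the line through two general points of $\P^4$. The preimage $R$ of that line is a general rational elliptic surface. It has 12 singular fibers, all nodal, and contracting its zero section yields a del Pezzo surface of degree one. A stable map $\mu:\Sigma\to R$ of degree one over the line consists of a section and vertical components. For $n=0$, the zero section is the only possibility. For $n=1$, there are two kinds:
\begin{itemize}
\item a section disjoint from $Z$, that is, one of the 240 lines of the del Pezzo surface;
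\item the zero section joined to the normalization of one of the 12 nodal fibers.
\end{itemize}
Each of these maps is an immersion without automorphisms. Its normal bundle in $R$ is $\omega_\Sigma\otimes\mu^*\omega_R^{-1}$, of degree $-1$ or bidegree $(0,-1)$, and so has no cohomology. Its normal bundle in $Y$ therefore has the same cohomology as the normal bundle $\O(1)^{\oplus3}$ of the line. So the moduli space of unmarked maps is unobstructed at $\mu$, and \'etale there over the Grassmannian of lines. Each map counts once, giving $A_0=1$ and $A_1=240+12$.\\\\
Next, $V=\int G\,\theta_1h_1^4h_2^3$. Thus $V_1$ counts curves of degree 0 on $Z$ which pass through a general point $P\in Y$, and whose image in $\P^4$ is a line meeting a general line $\Lambda$. The point $P$ lies on a smooth fiber and off $Z$. Hence the component through $P$ is horizontal and not contained in $Z$. It must then be disjoint from $Z$, and there are no vertical components. Rational curves of bounded degree through a general point are free \cite[II.3]{kollar}, so these maps are unobstructed and $\ev_1$ is smooth at them. By Kleiman's transversality theorem applied to $\Lambda$, the invariant $V_1$ is the actual number of such curves.\\\\
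On the plane spanned by $\pi(P)$ and $\Lambda$, choose affine coordinates with origin $\pi(P)$ and with $\Lambda$ at infinity. Write $P=(0,x_0,y_0)$. Our curves are the maps
$$t\mapsto\bigl(tw,\ x_0+x_1t+x_2t^2,\ y_0+y_1t+y_2t^2+y_3t^3\bigr),\qquad w\in\C^2\setminus\{0\},$$
which satisfy (\ref{weier}), up to rescaling $t$. So they are points
$$(w,x_1,x_2,y_1,y_2,y_3)\in\P(1,1,1,2,1,2,3).$$
The coefficients of $t,\dots,t^6$ in (\ref{weier}) impose six equations, of degrees $1,\dots,6$. There is no solution with $w=0$, since the fiber through $P$ contains no rational curve. Where $w\neq0$, the intersection is transverse by Bertini's theorem: the $i$-th equation contains the degree $i$ part of $a_6$, which is a general form in $w$ and appears in no other equation. B\'ezout's theorem gives $V_1=6!/(2\cdot2\cdot3)=60$.
\end{proof}\noindent
To solve (\ref{system}), we use Ramanujan's identities (see \cite{zagier}):
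\begin{equation}\label{ram}
E_2'=\frac{E_2^2-E_4}{12},\quad E_4'=\frac{E_2E_4-E_6}3,\quad E_6'=\frac{E_2E_6-E_4^2}2,\quad\Delta'=E_2\Delta.
\end{equation}

\begin{prop}\label{solution}
With $\sqrt\Delta=q^{1/2}\prod_{m\geq 1}(1-q^m)^{12}$, we have
$$u=\frac{E_4}4,\qquad A=\frac{E_4}{\sqrt\Delta},\qquad W=-\frac{E_6}{2\sqrt\Delta},\qquad V=\frac{E_2E_4-E_6}{12\sqrt\Delta}.$$
\end{prop}
\begin{proof}
We check first that these series solve (\ref{system}). Note that
$$\bigl(\psi/\sqrt\Delta\bigr)'=\bigl(\psi'-\tfrac12E_2\psi\bigr)/\sqrt\Delta.$$
The first and fourth equations thus reduce to the identity for $E_4'$, and the second to the identity for $E_6'$. For the third, (\ref{ram}) gives
$$V'=\frac{5E_4^2-4E_2E_6-E_2^2E_4}{144\sqrt\Delta},\qquad V''=\frac{E_4(E_2E_4-E_6)}{48\sqrt\Delta}=uV.$$
As $E_4=1+240q+\cdots$, these series also have the initial values of Lemmas \ref{ode} and \ref{initial}.\\\\
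It remains to prove uniqueness. Write $u=\sum u_nq^n$. Given the initial values, the fourth equation forces $V_0=0$ and $u_1=V_1$, and the second determines $W_0$ and $W_1$. For $n\geq2$, the four equations express
$$(n-\tfrac12)A_n-W_n+2V_n,\qquad(n-\tfrac12)W_n-\tfrac14A_n-u_n,\qquad n(n-1)V_n,\qquad nu_n-V_n$$
through coefficients of lower index. The last two determine $V_n$ and $u_n$. The first two then determine $A_n$ and $W_n$, because $(n-\frac12)^2-\frac14\neq0$.
\end{proof}

\begin{remark}
The formula for $A$ is the known count of sections of a rational elliptic surface \cite{hst,bl}. Ionel and Parker \cite{ip} obtained the factor $1/\sqrt\Delta$ from a different differential equation, which comes from genus 1. The equation $V''=\frac14E_4V$ is of Kaneko-Zagier type, and its quasi-modular solution appears in \cite{kk}.
\end{remark}

\section{Broken Conics}\label{conics}\noindent
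For a conic family $p:C\to T$, the bundle $L\otimes\omega_{C/T}$ is trivial on fibers. We define two classes in $\CH^1(T)$, both compatible with base change:
$$\lambda=c_1\bigl(p_*(L\otimes\omega_{C/T})\bigr),\qquad\delta=-p_*\bigl(c_1(\omega_{C/T})^2\bigr).$$

\begin{thm}\label{conic}
Every conic family satisfies $\Omega(C,L)=2AW\,\lambda-AV\,\delta$.
\end{thm}
\begin{proof}
Let $\HH$ be the variety of reduced conics in $\P^4$, and $\mathcal C\to\HH$ the universal conic. The normal bundle $N_F=\O_F(2)\oplus\O_F(1)^{\oplus2}$ of a conic $F$ is globally generated, with no $H^1$. Hence $\HH$ is smooth, and $\mathcal C\to\P^4$ is a smooth morphism with
\begin{equation}\label{kernel}
T_{\mathcal C/\P^4}|_F=\ker\bigl(H^0(N_F)\otimes\O_F\twoheadrightarrow N_F\bigr).
\end{equation}
In particular, $(\mathcal C,\O(1))$ is a conic family. We denote its class by $\Omega$.\\\\
{\bf Step 1.} It suffices to treat this one family. Indeed, given $(C,L)$ over $T$, let $T'$ be the locus of surjections in the total space of $\mathcal Hom(\O_T^{\oplus5},p_*L)$, as in the construction of equivariant Chow groups \cite{eg}. Since $p_*L$ has rank 3, the complement has codimension 3, so $\CH^1(T')=\CH^1(T)$. Over $T'$, the five sections embed the family in $\P^4$, so it is pulled back from $\HH$. Now apply Proposition \ref{omega}.\\\\
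{\bf Step 2.} We express $\Omega$ through maps to $Y$. By Proposition \ref{omega}, we may compute it with the smooth Weierstrass model $Y\times_{\P^4}\mathcal C$. View $\HH$ as the open locus of embeddings in $\Mbar_{0,0}(\P^4,2)$. Then $\bigsqcup_n\M_n$ is the preimage of $\HH$ in $\bigsqcup_{h\cdot\beta=2}\Mbar_{0,0}(Y,\beta)$, with $n-1=\theta\cdot\beta$. The two obstruction theories differ by the cohomology of the pullback of (\ref{kernel}) to $\Sigma$. This vanishes, because (\ref{kernel}) has no cohomology on $F$, and $\Sigma\to F$ only contracts rational trees. So the virtual classes agree.\\\\
Let $\HH_2\subset\Mbar_{0,2}(\P^4,2)$ be the open locus of embedded conics with two markings, which are required to lie on different lines if the conic is singular. The pullback of $\Omega$ to $\HH_2$ is the pushforward, over $\HH_2$, of
\begin{equation}\label{marked}
\sum_{h\cdot\beta=2}q^{\theta\cdot\beta}\,[\Mbar_{0,2}(Y,\beta)]^{\vir}.
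\end{equation}
This follows from Theorem \ref{axioms}(i), since each domain curve maps isomorphically to its conic away from finitely many points of the conic.\\\\
{\bf Step 3.} We restrict to the divisor $D\subset\HH_2$ of singular conics. Such a conic is determined by its node and its two markings. So $D$ is the space of noncollinear triples in $(\P^4)^3$, whose complement has codimension 3. The hyperplane classes $h_0,h_1,h_2$ of the node and the markings therefore form a basis of $\CH^1(D)$. Let $\xi:D\to\HH$ forget the markings.\\\\
A stable map to $Y$ lying over $D$ has two horizontal components. They are separated by $r\geq1$ nodes, with smoothing parameters $t_1,\dots,t_r$. Contracting the chain between them produces a node with smoothing parameter $t_1\cdots t_r$, up to a unit. Thus $D$ pulls back to the sum, with multiplicity one, of the boundary branches
$$\Mbar_{0,2}(Y,\beta_1)\times_Y\Mbar_{0,2}(Y,\beta_2),\qquad h\cdot\beta_1=h\cdot\beta_2=1.$$
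Apply Theorem \ref{axioms}(ii) to (\ref{marked}). It shows that $\xi^*\Omega$ is obtained by multiplying two copies of $G$ along a common factor $Y$, and pushing forward from $Y^3$ to $(\P^4)^3$. We may compute in cohomology, as $\CH^1=H^2$ for $(\P^4)^3$. By (\ref{G}), pushing forward the $i$-th copy of $G$ along its other factor leaves $A\theta+Uh_0+Vh_i$. Hence
\begin{equation}\label{glue}
\begin{aligned}
\xi^*\Omega&=\pi_*\bigl((A\theta+Uh_0+Vh_1)(A\theta+Uh_0+Vh_2)\bigr)\\
&=2AU\,h_0+AV(h_1+h_2)\\
&=2AW\,h_0-AV(2h_0-h_1-h_2).
\end{aligned}
\end{equation}
{\bf Step 4.} Over $D$, the residue trivializes the dualizing sheaf along the node. So $\xi^*\lambda=h_0$, and the dualizing sheaf has class $h_0-h$. On the $i$-th line we have $(h-h_0)(h-h_i)=0$, so $(h-h_0)^2=(h-h_0)(h_i-h_0)$ pushes forward to $h_i-h_0$. Therefore
$$\xi^*\lambda=h_0,\qquad\xi^*\delta=2h_0-h_1-h_2.$$
These classes are independent. On the other hand, $\HH$ is open in a $\P^5$-bundle over the Grassmannian of planes, so $\dim\CH^1(\HH)\leq2$. It follows that $\xi^*$ is injective on $\CH^1(\HH)$, and (\ref{glue}) gives $\Omega=2AW\lambda-AV\delta$.
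\end{proof}

\section{Proof of Main Theorem}\noindent
Take $(B_0,L_0)$ as in Proposition \ref{move}. Each singular fiber of $B_0\to M$ is a pair of $(-1)$-curves, and $L_0$ has degree 1 on both. So $(B_0,L_0)$ is a conic family. Since $L_0\otimes\omega_{B_0/M}=p^*(L_M\otimes\omega_M^{-1})$, we have
$$\deg\lambda=\deg L_M+2-2g(M).$$
The relative canonical class of $\P E$ has square 0, and each blow up lowers the square by 1, so $\deg\delta=b$. Proposition \ref{move}, Theorem \ref{conic} and Proposition \ref{solution} now yield
\begin{align*}
q^{-1}F^X_{0,\ell}(q)&=2AW\deg\lambda-AV\deg\delta\\
&=-\bigl(\deg L_M+2-2g(M)\bigr)\frac{E_4E_6}{\Delta}-\frac b{12}\cdot\frac{E_4(E_2E_4-E_6)}{\Delta}.
\end{align*}
This is the formula of Theorem \ref{main}. Its numerator $\varphi$ has weight 10, and $E_2$ occurs only in the term $-\frac b{12}E_2E_4^2$, which gives the anomaly equation.\qed

\begin{remark}
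For $B=\P^1\times\P^1$ and $L_M$ trivial, the series is
$$-2qE_4E_6/\Delta=-2+480q+282888q^2+\cdots,$$
in agreement with the known answer for the STU model \cite{kmps}.
\end{remark}

\end{document}
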